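\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{On Ergodicity of Categorical Time Series Models: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Fokianos and Truquet on stationarity and
geometric $\phi$-mixing of multinomial logistic time series driven by a latent
process. The argument rests on one inequality: for a suitable distance between
pasts, a single transition of the chain reduces every Lipschitz constant by an
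explicit factor. No coupling construction, renewal theory, invariant cone or
spectral theory is needed. We also prove their second theorem, on finite-state
Markov chains with exogenous covariates, by an equally direct computation.
\end{abstract}

\section{Introduction}

This article aims to simplify the stability theory of regression models for
categorical time series. In these models, the vector of conditional log-odds is a
function of past observations and, as in a GARCH recursion, of its own past values.
The main theorem of \citet[Thm.~1]{FT} states that if the recursion eventually
contracts in the latent variable, then it has a unique stationary solution, whose
observations are $\phi$-mixing at a geometric rate. In contrast with earlier
results, such as those of \citet{MF}, the effect of the lagged observations may be
arbitrarily strong. A second theorem \citep[Thm.~2]{FT} establishes ergodicity of
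finite-state Markov chains with exogenous covariates. We prove both theorems.

The difficult part of the first theorem is to show that a chain with complete
connections, whose memory fades geometrically, forgets its past at a geometric
rate. \citet{FT} take this from \citet{BFG}, where a maximal coupling is
constructed, compared with an auxiliary Markov chain on the integers, and then
controlled through a renewal equation. \citet{T20} extends this method to models
with covariates. The regenerative construction of \citet{CFF} also leads to a
renewal estimate.

Another line of work, which includes \citet{DF} and \citet{Bowen}, studies the
transition operator. The shortest argument of this kind that we know is in
\citet[Sec.~3]{KKM}; see also \citet{Zwei}. It shows that a class of positive
functions with H\"older logarithm is preserved, estimates the effect of subtracting
a constant, and tunes two parameters so that the subtraction can be repeated. A
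general function is then split into two members of the class, and the logarithmic
bounds are converted back to ordinary ones. \citet{KLS} use optimal transport
instead, and obtain geometric contraction of the iterates in a Wasserstein distance.

Here these steps are replaced by Lemma~\ref{lem}. Its proof consists of Doeblin's
splitting of a probability vector and the inequality between arithmetic and
geometric means. The idea of modifying a distance in order to obtain a strict
contraction is not ours; see \citet{HM}, \citet{KLS} and, for concave
modifications, \citet{Eberle}. Our contribution is a choice of distance for which
one step suffices, with no case distinction and no parameter to tune. To our
knowledge, this form of the inequality is new.

For the model with covariates, \citet{FT} apply the ergodic theorem to Dobrushin
coefficients and then determine the invariant sets of a kernel considered by
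\citet{Cog}. A shorter route was found by \citet{DT} and \citet{T23}, who represent
the chain by random maps driven by an additional noise and deduce coalescence from
the ergodic theorem. General state spaces are treated by \citet{Kifer} and
\citet{T21}. We keep the construction by backward products used by \citet{FT}, but
obtain their convergence by comparing two expectations, a device familiar from
\citet{Loynes}. Ergodicity then follows from one covariance bound.

Section~\ref{sec:chains} contains the contraction inequality and its consequences
for infinite order models. Section~\ref{sec:latent} proves the theorem on models
with a latent process. Section~\ref{sec:cov} deals with covariates.

\section{Infinite order models for categorical data}
\label{sec:chains}

\subsection{The general setting}

Let $E$ be a finite set. A past is a sequence $x=(x_0,x_1,\ldots)\in E^{\N}$,
listed from the most recent value. For $a\in E$, write $ax=(a,x_0,x_1,\ldots)$, and
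let $\ell(x,y)=\inf\{j\geq 0: x_j\neq y_j\}$, with $\ell(x,x)=\infty$. Let
$\pi(a\mid x)$ be a probability kernel from $E^{\N}$ to $E$. A process
$Y=(Y_t)_{t\in\Z}$, adapted to a filtration $(\mathcal{F}_t)_{t\in\Z}$, is
\emph{compatible} with $\pi$ if
\[
\P(Y_t=a\mid\mathcal{F}_{t-1})=\pi(a\mid Y_{t-1}^-),\qquad a\in E,\ t\in\Z,
\]
where $Y_t^-=(Y_t,Y_{t-1},\ldots)$. In that case, for bounded measurable $h$,
\[
\E\left[h(Y_t^-)\mid\mathcal{F}_{t-1}\right]=Qh(Y_{t-1}^-),
\qquad\text{where}\quad Qh(x)=\sum_{a\in E}\pi(a\mid x)h(ax).
\]
For a stationary process, $\phi(n)$ is the supremum of $|\P(B\mid A)-\P(B)|$ over
$A\in\sigma(Y_t:t\leq 0)$ with $\P(A)>0$ and $B\in\sigma(Y_t:t\geq n)$. The shift
on two-sided sequences is denoted by $\tau$.

Apart from Kolmogorov's extension theorem, we use two textbook facts.
\begin{description}
\item[(F1)] A Markov operator on a compact metric space which preserves continuous
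functions has an invariant probability measure (Krylov--Bogolyubov).
\item[(F2)] A shift-invariant law $\mu$ is mixing if and only if
$\mu(A\cap\tau^{-n}B)\to\mu(A)\mu(B)$ for all $A,B$ in a generating semi-algebra.
It is ergodic if and only if this convergence holds in the Ces\`aro sense
\citep[Thm.~1.17]{Walters}.
\end{description}

\subsection{A contraction inequality for chains with complete connections}

We consider kernels whose memory fades geometrically.
\begin{description}
\item[Assumption (A)] There are $c\geq 0$ and $\theta\in(0,1)$ such that, for all
$a\in E$ and $x,y\in E^{\N}$,
\[
\pi(a\mid y)\geq\exp\left(-c\,\theta^{\ell(x,y)}\right)\pi(a\mid x).
\]
\end{description}
No smallness of $c$ is required. Put
\[
\varepsilon=e^{-c/(1-\theta)},\qquad
u(x,y)=\varepsilon^{\theta^{\ell(x,y)}},\qquad
\rho=1-(1-\theta)\varepsilon\in(0,1).
\]
Writing $u$ for $u(x,y)$, and noting that $\ell(ax,ay)=\ell(x,y)+1$, we have
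\begin{equation}\label{three}
\varepsilon\leq u\leq 1,\qquad u(ax,ay)=u^{\theta},\qquad
\pi(a\mid y)\geq u^{1-\theta}\pi(a\mid x).
\end{equation}
We measure the distance between two pasts by $1-u$.

\begin{lem}\label{lem}
Under Assumption {\bf (A)}, if $|h(y)-h(x)|\leq L\,(1-u(x,y))$ for all $x,y$, then
\[
|Qh(y)-Qh(x)|\leq\rho L\,(1-u(x,y))\qquad\text{for all }x,y.
\]
\end{lem}

\begin{proof}
Fix $x,y$ and let $w=u^{1-\theta}$. By \eqref{three}, the numbers
$r_a=\pi(a\mid y)-w\,\pi(a\mid x)$ are nonnegative with sum $1-w$, and any two
values of $h$ differ by at most $L(1-\varepsilon)$. Since $Qh(x)$ is an average of
values of $h$,
\begin{align*}
Qh(y)-Qh(x)
&=w\sum_a\pi(a\mid x)\,[h(ay)-h(ax)]+\sum_a r_a\,[h(ay)-Qh(x)]\\
&\leq L\left[w(1-u^{\theta})+(1-w)(1-\varepsilon)\right]\\
&=L\left[(1-u)-\varepsilon(1-w)\right].
\end{align*}
The inequality of means gives $w\leq\theta+(1-\theta)u$, that is,
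$1-w\geq(1-\theta)(1-u)$. So the last line is at most $\rho L(1-u)$. The roles of
$x$ and $y$ can be exchanged.
\end{proof}

\begin{prop}\label{prop}
Under Assumption {\bf (A)}, there is a process compatible with $\pi$, and its law
is unique. This process is stationary and ergodic, and $\phi(n)\leq\rho^n$ for all
$n\geq 1$.
\end{prop}

\begin{proof}
By {\bf (A)}, each $\pi(a\mid\cdot)$ is continuous on the compact space $E^{\N}$.
Hence {\bf (F1)} provides a stationary Markov chain $(X_t)_{t\in\Z}$ with
transition operator $Q$. If $Y_t$ is the leading coordinate of $X_t$, then
$X_t=Y_tX_{t-1}$ a.s. Thus $X_t=Y_t^-$, and $Y$ is compatible with $\pi$.

Now let $Y$ be any compatible process. For $B\subset E^r$, $t\in\Z$ and $n\geq 1$,
\begin{equation}\label{future}
\P\left((Y_t,\ldots,Y_{t+r-1})\in B\mid\mathcal{F}_{t-n}\right)
=Q^{n-1}h_B(Y_{t-n}^-),
\end{equation}
where
\[
h_B(x)=\sum_{(a_1,\ldots,a_r)\in B}\ \prod_{j=1}^r\pi(a_j\mid a_{j-1}\cdots a_1x).
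\]
By \eqref{three}, the $j$th factor at $y$ is at least $u^{(1-\theta)\theta^{j-1}}$
times the same factor at $x$. These exponents add up to less than one, so
$h_B(y)\geq u\,h_B(x)$, and therefore $h_B(x)-h_B(y)\leq 1-u$. Applying
Lemma~\ref{lem} $n-1$ times, we see that all values of $Q^{n-1}h_B$ lie in a closed
interval $I_n$ of length at most $\rho^{n-1}(1-\varepsilon)\leq\rho^n$.

The conditional probability \eqref{future} and its expectation both belong to
$I_n$, and $I_n$ depends neither on $t$ nor on the process. Letting $n\to\infty$
shows that $\P((Y_t,\ldots,Y_{t+r-1})\in B)$ depends on neither. This proves
stationarity and uniqueness. Taking $t=n$ instead gives the bound $\rho^n$ in the
definition of $\phi(n)$ for future events involving finitely many coordinates, and
the monotone class theorem extends it to all future events. Ergodicity follows from
{\bf (F2)}, applied to cylinder sets.
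\end{proof}

\begin{Remark}
The proof explains the choice of $u$: it is the usual distortion bound for the
likelihood ratio of the whole future under two pasts. For $x\neq y$, the distance
$1-u$ is also the probability that the auxiliary chain of \citet{BFG}, with
$\gamma_j=1-\exp(-c\theta^j)$ and started at $\ell(x,y)$, ever falls back to zero.
The rate is not sacrificed for brevity. In our notation, the constants displayed by
\citet[Remark~2.2]{KKM} give the rate $1-(1-\theta)\varepsilon^2/2$, which is larger
than $\rho$. On the other hand, the coupling method also handles memory that fades
polynomially, as in \citet[Cor.~2]{FT}. We do not treat that case, which neither
theorem requires.
\end{Remark}

\subsection{Application to the multinomial logistic model}

Code $N$ categories by $E=\{e_1,\ldots,e_{N-1},\mathbf{0}\}$, the canonical basis
of $\R^{N-1}$ together with the origin. The probability of category $a$ under the
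vector of log-odds $\lambda\in\R^{N-1}$ is
\[
F(a,\lambda)=\frac{\exp(a^{\top}\lambda)}{\sum_{b\in E}\exp(b^{\top}\lambda)}.
\]
Given a measurable $g:E^{\N}\to\R^{N-1}$, a process compatible with the kernel
$\pi(a\mid x)=F(a,g(x))$ is called a \emph{chain associated with $g$}. In what
follows, $\|\cdot\|$ is an arbitrary norm.

\begin{cor}\label{cor}
If $\|g(x)-g(y)\|\leq c_0\,\theta^{\ell(x,y)}$ for all $x,y$, with $c_0\geq 0$ and
$\theta\in(0,1)$, then this kernel satisfies {\bf (A)}, and the conclusions of
Proposition~\ref{prop} hold for chains associated with $g$. For the $\ell^1$ norm
one can take $c=c_0$.
\end{cor}

\begin{proof}
The partial derivatives $a_j-F(e_j,\lambda)$ of $\log F(a,\lambda)$ lie in
$[-1,1]$. So $\log F(a,\cdot)$ is Lipschitz for every norm, with constant one for
the $\ell^1$ norm.
\end{proof}

\section{Models with a latent process}
\label{sec:latent}

Let $p,q\geq 1$ and $f:\R^{(N-1)p}\times E^q\to\R^{N-1}$. A \emph{solution of the
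problem $\mathcal{P}_f$} is a process $((Y_t,\lambda_t))_{t\in\Z}$ such that, for
some filtration, $Y_t$ is $\mathcal{F}_t$-measurable, $\lambda_t$ is
$\mathcal{F}_{t-1}$-measurable, and
\begin{equation}\label{model}
\P(Y_t=a\mid\mathcal{F}_{t-1})=F(a,\lambda_t),\qquad
\lambda_t=f(\lambda_{t-1},\ldots,\lambda_{t-p},Y_{t-1},\ldots,Y_{t-q}).
\end{equation}

\subsection{The main result}

For $v\in E^q$ and $z=(z_1,\ldots,z_p)\in\R^{(N-1)p}$, let
$G_v(z)=(f(z,v),z_1,\ldots,z_{p-1})$. With
$\Lambda_t=(\lambda_t,\ldots,\lambda_{t-p+1})$ and $V_t=(Y_{t-1},\ldots,Y_{t-q})$,
the recursion in \eqref{model} reads $\Lambda_t=G_{V_t}(\Lambda_{t-1})$. We
abbreviate $G_{v_1}\circ\cdots\circ G_{v_s}$ to $G_{v_{1:s}}$. The next statement
is Theorem~1 of \citet{FT}; on the wording of its second part, see
Remark~\ref{rem:tight}.

\begin{theo}\label{main}
Let $k\geq 1$ be an integer, $\kappa\in(0,1)$ and $K>0$. Assume that, for all
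$z,z'$ and all $v,v',v_1,\ldots,v_k\in E^q$,
\[
\|G_v(z)-G_{v'}(z')\|\leq K\left(\|z-z'\|+\1_{v\neq v'}\right),\qquad
\|G_{v_{1:k}}(z)-G_{v_{1:k}}(z')\|\leq\kappa\|z-z'\|.
\]
\begin{enumerate}
\item For every sequence $(v_j)_{j\geq 1}$ in $E^q$, the limit
$H(v_1,v_2,\ldots)=\lim_{s\to\infty}G_{v_{1:s}}(z)$ exists and is the same for all
$z$. The function $H$ is bounded and, for some $C>0$,
\begin{equation}\label{lip}
\|H(v_1,v_2,\ldots)-H(v_1',v_2',\ldots)\|
\leq C\sum_{j\geq 1}\kappa^{j/k}\,\1_{v_j\neq v_j'}.
\end{equation}
\item Define $g$ by letting $g(Y_{t-1}^-)$ be the first $N-1$ coordinates of
$H(V_t,V_{t-1},\ldots)$. If $Y$ is a chain associated with $g$ and
$\lambda_t=g(Y_{t-1}^-)$, then $((Y_t,\lambda_t))_{t\in\Z}$ solves $\mathcal{P}_f$.
Conversely, every stationary solution has this form, and so does every solution for
which $(\lambda_t)_{t\leq 0}$ is bounded in probability.
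\item The problem $\mathcal{P}_f$ has a strictly stationary solution, unique in
law. Its component $Y$ satisfies $\phi(n)\leq\rho^n$ for some $\rho<1$, and
$((Y_t,\lambda_t))_{t\in\Z}$ is ergodic.
\end{enumerate}
\end{theo}

\begin{proof}
The first two parts follow by backward iteration, as in \citet{FT}. Let
$\theta=\kappa^{1/k}$ and $M=\max(K,1)^k/\kappa$. Grouping the maps in blocks of
length $k$ shows that $G_{v_{1:s}}$ is $M\theta^s$-Lipschitz for every $s\geq 0$.
\begin{enumerate}
\item We have
$\|G_{v_{1:s+1}}(z)-G_{v_{1:s}}(z)\|\leq M\theta^s\max_{v\in E^q}\|G_v(z)-z\|$.
Summing over $s$ shows that the limit exists and is bounded uniformly in $(v_j)$.
It does not depend on $z$ because $M\theta^s\to 0$. Changing $v_j$ alone moves
$G_{v_{1:s}}(z)$ by at most $M\theta^{j-1}K$. Changing the $v_j$ one at a time and
letting $s\to\infty$ gives \eqref{lip} with $C=MK/\theta$.

\item Let $\Lambda_t^*=H(V_t,V_{t-1},\ldots)$. Continuity of the maps $G_v$ gives
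$\Lambda_t^*=G_{V_t}(\Lambda_{t-1}^*)$. By the form of $G_v$, this says that
$\Lambda_t^*=(g(Y_{t-1}^-),\ldots,g(Y_{t-p}^-))$ and that $g(Y_{t-1}^-)$ obeys the
recursion in \eqref{model}. The first claim follows. Conversely, any solution
satisfies
\begin{equation}\label{forget}
\|\Lambda_t-\Lambda_t^*\|\leq M\theta^s\|\Lambda_{t-s}-\Lambda_{t-s}^*\|,
\qquad s\geq 0.
\end{equation}
If $(\lambda_t)_{t\leq 0}$ is bounded in probability, then, since $H$ is bounded,
the right side tends to zero in probability as $s\to\infty$. Thus
$\lambda_t=g(Y_{t-1}^-)$ a.s., and $Y$ is a chain associated with $g$.

\item The $j$th argument of $H$ in $g(x)$ is $(x_{j-1},\ldots,x_{j+q-2})$. It is
the same for $x$ and $y$ when $j\leq\ell(x,y)-q+1$. So \eqref{lip} yields
\[
\|g(x)-g(y)\|\leq\frac{C\theta^{2-q}}{1-\theta}\,\theta^{\ell(x,y)}.
\]
Corollary~\ref{cor} and the second part now give existence, uniqueness and the
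mixing bound. The pair $(Y_t,\lambda_t)$ is a fixed measurable function of $Y_t^-$,
so it inherits stationarity and ergodicity from $Y$.\qedhere
\end{enumerate}
\end{proof}

\begin{Remark}\label{rem:tight}
\citet{FT} state the converse in the second part without an explicit restriction,
but their chains are stationary by definition. Some restriction is necessary. For
$N=2$, $p=q=1$ and $f(z,v)=z/2$, we have $g=0$, and yet $\lambda_t=2^{-t}$, with
independent observations, solves $\mathcal{P}_f$. If only $Y$ is assumed to be
stationary, it is still a chain associated with $g$, for its natural filtration.
Indeed, \eqref{forget} with $s=t$ gives $\lambda_t-g(Y_{t-1}^-)\to 0$ a.s.\ as
$t\to+\infty$. Hence
\[
\E\left|\P(Y_t=a\mid Y_{t-1}^-)-F(a,g(Y_{t-1}^-))\right|
\leq\E\left|F(a,\lambda_t)-F(a,g(Y_{t-1}^-))\right|\to 0,
\]
while the left side does not depend on $t$.
\end{Remark}

\subsection{Linear and threshold models}

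The proof gives usable constants. Consider a binary series with
$\lambda_t=b(\lambda_{t-1})+\alpha Y_{t-1}$, where $b$ is $\beta$-Lipschitz and
$0<\beta<1$. This includes the first order linear and threshold models discussed by
\citet{FT}. Changing $x_j$ moves $g(x)$ by at most $|\alpha|\beta^j$, so {\bf (A)}
holds with $\theta=\beta$ and $c=|\alpha|/(1-\beta)$. For every $\alpha\in\R$ we
obtain
\[
\phi(n)\leq\left(1-(1-\beta)\,e^{-|\alpha|/(1-\beta)^2}\right)^n,\qquad n\geq 1.
\]

\section{Finite order Markov chains with exogenous covariates}
\label{sec:cov}

\subsection{A result for finite state chains}

Let $E$ again be any finite set, and let $Z=(Z_t)_{t\in\Z}$ be a stationary process
with values in a measurable space $S$. Let $P_z$, $z\in S$, be stochastic matrices
on $E$ which depend measurably on $z$. We seek a process $Y$ which, given $Z$, is a
Markov chain with transition matrices $P_{Z_t}$. In other words, with
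$\mathcal{F}_t=\sigma(Z,Y_t,Y_{t-1},\ldots)$,
\begin{equation}\label{cond}
\P(Y_t=y\mid\mathcal{F}_{t-1})=P_{Z_t}(Y_{t-1},y),\qquad y\in E,\ t\in\Z.
\end{equation}
The hypotheses are those of \citet[Thm.~2]{FT}.
\begin{description}
\item[(E1)] For some $m\geq 1$, all entries of every product
$P_{z_1}\cdots P_{z_m}$ are positive.
\item[(E2)] The law of $Z$ is mixing for the shift $\tau$.
\end{description}

\begin{theo}\label{cov}
Under {\bf (E1)}, equation \eqref{cond} has a solution, and the law of
$((Y_t,Z_t))_{t\in\Z}$ is unique and stationary. If {\bf (E2)} also holds, this law
is mixing, and in particular ergodic.
\end{theo}

\begin{proof}
For $s<t$, put $P_{s,t}=P_{Z_{s+1}}\cdots P_{Z_t}$, and let
\[
\Delta_t=\limsup_{s,s'\to-\infty}\ \max_{x,x'\in E}
\left\|P_{s,t}(x,\cdot)-P_{s',t}(x',\cdot)\right\|_1\in[0,2].
\]
Let $\eta>0$ be the smallest entry of the random matrix $P_{0,m}$. If a row vector
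$\xi$ has sum zero, subtracting $\eta$ from every entry of $P_{0,m}$ leaves
$\xi P_{0,m}$ unchanged, so $\|\xi P_{0,m}\|_1\leq(1-\eta)\|\xi\|_1$. Hence
$\Delta_m\leq(1-\eta)\Delta_0$. But the $\Delta_t$ all have the same law, so
$\E[\eta\Delta_0]=0$, and they all vanish a.s. Thus, as $s\to-\infty$, the rows of
$P_{s,t}$ converge a.s.\ to a common probability vector $\nu_t$. It is a fixed
measurable function of $\tau^tZ$, and $\nu_t=\nu_{t-1}P_{Z_t}$.

Any solution satisfies $\P(Y_t=y\mid Z)=\E[P_{s,t}(Y_s,y)\mid Z]$ for all $s<t$,
and the right side tends to $\nu_t(y)$. Therefore
\begin{equation}\label{fdd}
\P(Y_t=y_0,\ldots,Y_{t+r}=y_r\mid Z)
=\nu_t(y_0)\prod_{i=1}^rP_{Z_{t+i}}(y_{i-1},y_i),
\end{equation}
which proves uniqueness. Conversely, the distributions \eqref{fdd} are measurable
in $Z$, and they are consistent because $\nu_t=\nu_{t-1}P_{Z_t}$. By Kolmogorov's
theorem, they define a conditional law of $Y$ given $Z$ which satisfies
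\eqref{cond}. The pair is stationary, since the right side of \eqref{fdd} is a
fixed function of $\tau^tZ$.

To prove mixing, let $A,B\subset E^{\Z}$ depend only on the coordinates
$-r,\ldots,r$, and let $A',B'\subset S^{\Z}$ be measurable. Put
$U=\1_A(Y)\1_{A'}(Z)$ and $W_n=\1_B(\tau^nY)\1_{B'}(\tau^nZ)$. By \eqref{fdd}, we
can write $\E[U\mid Z]=\bar U(Z)$ and $\E[W_n\mid Z]=\bar W(\tau^nZ)$. For $n>2r$,
the law of $(Y_{n-r},\ldots,Y_{n+r})$ given $\mathcal{F}_r$ is its law given $Z$,
with the initial vector $\nu_{n-r}$ replaced by $P_{r,n-r}(Y_r,\cdot)$. Since $U$
is $\mathcal{F}_r$-measurable, stationarity and bounded convergence give
\begin{align*}
\left|\E[UW_n]-\E[\bar U(Z)\bar W(\tau^nZ)]\right|
&\leq\E\max_x\|P_{r,n-r}(x,\cdot)-\nu_{n-r}\|_1\\
&=\E\max_x\|P_{2r-n,0}(x,\cdot)-\nu_0\|_1\longrightarrow 0.
\end{align*}
The functions $\bar U$ and $\bar W$ are uniform limits of simple functions, so
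{\bf (E2)} yields $\E[\bar U(Z)\bar W(\tau^nZ)]\to\E[U]\,\E[W_0]$. The rectangles
$A\times A'$ form a generating semi-algebra, and {\bf (F2)} completes the proof.
\end{proof}

\begin{Remark}
If $Z$ is only ergodic, the last limit holds in the Ces\`aro sense, and {\bf (F2)}
shows that $((Y_t,Z_t))_{t\in\Z}$ is still ergodic. Conclusions of this kind for
ergodic covariates appear in \citet{Kifer}, \citet{DT} and \citet{T21}.
\end{Remark}

\subsection{Application to logistic autoregression with covariates}

Suppose that the conditional probabilities have the form
$\P(Y_t=a\mid\mathcal{F}_{t-1})=F(a,g(Y_{t-1},\ldots,Y_{t-q},Z_t))$, with $g$
measurable. Given $Z$, the vector $(Y_t,\ldots,Y_{t-q+1})$ is a Markov chain on
$E^q$. As $F$ is positive, this chain can pass between any two states in $q$ steps,
so {\bf (E1)} holds with $m=q$. Theorem~\ref{cov} then recovers the application in
\citet[Sec.~4.2]{FT}, with no bound or moment condition on the covariates.

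\end{document}
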